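\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}

\title{Limit laws for the supremum of random cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limiting distribution of the supremum of a random cusp form of large weight $k$ for the full modular group. On any compact set of positive area the law is Gumbel, which yields the mean up to $o(1/\sqrt{\log k})$ and shows that the variance is asymptotic to $\pi/(8\log k)$. The global supremum, divided by $k^{1/4}$, converges to a law given by Euler's product $\prod_n(1-e^{-nt})$, and its mean is $(0.6559\ldots)k^{1/4}+O(k^{-3/4})$. This confirms a prediction of Huang, Lester, Wigman and Yesha. We also treat the modular surface truncated at an arbitrary height, where a phase transition occurs at height $(0.3989\ldots)\sqrt k$, and we extend the compact and global laws to non-Gaussian combinations of Hecke eigenforms.
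\end{abstract}
\maketitle

\section{Introduction}

\subsection{Random cusp forms}

Let $\Gamma=\mathrm{PSL}_2(\Z)$ act on the upper half-plane $\Hb$, with the closed fundamental domain $\Dc=\{z=x+iy:|x|\le\frac12,\ |z|\ge1\}$. We write $d\nu=dx\,dy/y^2$ and $|\Omega|=\nu(\Omega)$. For even $k$, the cusp forms of weight $k$ make up a space of dimension $N=k/12+O(1)$. Let $f_1,\dots,f_N$ be an orthonormal basis for the Petersson norm $\|f\|_2^2=\int_\Dc y^k|f|^2d\nu$. Huang, Lester, Wigman and Yesha \cite{HLWY} introduced the random cusp form
\[
g_k=\sum_{j=1}^N a_jf_j,\qquad (a_j)_{j\le N}\ \text{uniform on the unit sphere of }\C^N,
\]
and studied
\[
\M_k(\Omega)=\sup_{z\in\Omega}y^{k/2}|g_k(z)|.
\]
For a fixed compact $\Kc\subseteq\Dc$ of positive area they proved \cite[Theorems 1.1 and 1.3]{HLWY}
\begin{equation}\label{eq:HLWY}
\E[\M_k(\Kc)]\asymp_\Kc\sqrt{\log k},\qquad k^{1/4}\ll\E[\M_k(\Dc)]\ll k^{1/4}\sqrt{\log k},
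\end{equation}
along with concentration about the medians at the scales $1$ and $k^{1/4}$ respectively. On heuristic grounds they suggested that $k^{1/4}$ is the true order of the global supremum \cite[\S2.2.5]{HLWY}. We determine the limit laws of both suprema.

\subsection{Statement of the principal result on compacta}

No regularity is required of $\Kc$ in the next theorem, and $\Kc$ may contain elliptic points.

\begin{theorem}\label{thm:compact}
Let $\Kc\subseteq\Dc$ be a fixed compact set of positive area, let $\M_k=\M_k(\Kc)$, and let $\mu_k$ be the median of $\M_k$. Put
\[
t_k=\log k+\log\log k+\log\frac{|\Kc|}{4\pi}.
\]
\begin{enumerate}[i.]
\item For every $x\in\R$,
\[
\prob\Big(\frac\pi3\M_k^2\le t_k+x\Big)\longrightarrow\exp(-e^{-x}).
\]
\item With $\gamma_E$ denoting Euler's constant,
\[
\E[\M_k]=\sqrt{\frac3\pi}\left(\sqrt{\log k}+\frac{\log\log k+\log(|\Kc|/4\pi)+\gamma_E+o(1)}{2\sqrt{\log k}}\right).
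\]
The same formula holds for $\mu_k$ with $-\log\log2$ in place of $\gamma_E$. Moreover,
\[
\var(\M_k)\sim\frac{\pi}{8\log k}.
\]
\item There are $c,C>0$, depending only on $\Kc$, such that for all $r>0$,
\[
\prob(|\M_k-\mu_k|>r)\le C\exp\big(-cr(r+\sqrt{\log k})\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Statement of the principal result for the global supremum}

Set
\[
\alpha=(3/\pi)^{1/2}(2\pi)^{-1/4}=0.6172\ldots,\qquad y_n=\frac{k}{4\pi n}\quad(n\ge1).
\]

\begin{theorem}\label{thm:global}
Let $\M_k^g=\M_k(\Dc)$.
\begin{enumerate}[i.]
\item For every $t>0$,
\[
\prob\big(\M^g_k\le\alpha k^{1/4}\sqrt t\,\big)\longrightarrow\prod_{n=1}^\infty(1-e^{-nt}).
\]
\item We have $\E[\M_k^g]=C_0k^{1/4}+O(k^{-3/4})$, where
\[
C_0=\frac{\sqrt{3/2}}{(2\pi)^{1/4}}\sum_{m=1}^\infty(-1)^{m-1}\left(\frac1{\sqrt{3m^2-m}}+\frac1{\sqrt{3m^2+m}}\right)=0.6559\ldots.
\]
\item Let $z_k\in\Dc$ be a measurably chosen point at which the supremum is attained. Then $k/(4\pi\Im z_k)$ converges in law to a random positive integer $n^*$, with
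\[
\prob(n^*=n)=\int_0^\infty ne^{-nt}\prod_{m\ne n}(1-e^{-mt})\,dt.
\]
\end{enumerate}
\end{theorem}

\subsection{Statement of the result for expanding domains}

The two laws are connected through the domains $\Dc_Y=\{z\in\Dc:y\le Y\}$. We shall see that $\M_k^g=\M_k(\Dc_{y_1})$, so only $Y\le y_1$ is of interest. Define
\begin{equation}\label{eq:Theta}
\Theta(s)=\sum_{m\in\Z}e^{-m^2/(8s^2)}=\sqrt{8\pi}\,s\sum_{n\in\Z}e^{-8\pi^2s^2n^2},
\end{equation}
and let $s_*=0.3989\ldots$ be the solution of $\Theta(s_*)=2$. Also put $I(s)=s-1-\log s$ and
\begin{equation}\label{eq:thetan}
\theta_n=\theta_n(Y)=\begin{cases}1&\text{if }y_n\le Y,\\ e^{kI(Y/y_n)}&\text{if }y_n>Y.\end{cases}
\end{equation}

\begin{theorem}\label{thm:expanding}
Let $2\le Y=Y(k)\le k/(4\pi)$ and $V=\Theta(Y/\sqrt k)$.
\begin{enumerate}[i.]
\item If $Y\to\infty$ and $Y\le s\sqrt k$ for a fixed $s<s_*$, then for every $x\in\R$,
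\[
\prob\Big(\frac\pi3\M_k(\Dc_Y)^2\le\log\frac k{12}+\log\log k+x\Big)\longrightarrow\exp(-e^{-x}).
\]
\item If $\sqrt k/4\le Y=o(k)$, there is a number $\tau_k=V\big(\log\frac kY+O(\log\log\frac kY)\big)$ such that, uniformly for $t\ge1$,
\begin{equation}\label{eq:mixed}
\prob\Big(\frac\pi3\M_k(\Dc_Y)^2\le t\Big)=\exp\Big(-\frac{k}{12}te^{-t}-e^{-(t-\tau_k)/V}\Big)+o(1).
\end{equation}
For $Y\ge\sqrt k(\log k)^2$ one may take $\tau_k=V(\log u-\log\log u)$, where $u=k/(4\pi Y)$.
\item If $Y\gg k$, then for every $t>0$,
\[
\prob\big(\M_k(\Dc_Y)\le\alpha k^{1/4}\sqrt t\,\big)=\prod_{n=1}^\infty(1-e^{-n\theta_nt})+o(1).
\]
\item Whenever $Y=o(k)$,
\[
\E[\M_k(\Dc_Y)]\sim\Big(\frac3\pi\max\Big\{\log k,\ V\log\frac kY\Big\}\Big)^{1/2}.
\]
\end{enumerate}
\end{theorem}

For $Y=s\sqrt k$ the maximum in (iv.) is asymptotic to $\max\{1,\Theta(s)/2\}\log k$. Thus (i.) fails for every $s>s_*$.

\subsection{Statement of the result for non-Gaussian coefficients}

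\begin{theorem}\label{thm:hecke}
Let $f_1,\dots,f_N$ be an orthonormal basis of Hecke eigenforms, and let $a_1,a_2,\dots$ be independent complex random variables with
\[
\E[a_j]=\E[a_j^2]=0,\qquad\E[|a_j|^2]=1,\qquad\sup_j\E[|a_j|^q]<\infty.
\]
Replace $g_k$ by $N^{-1/2}\sum_{j\le N}a_jf_j$.
\begin{enumerate}[i.]
\item If $q>4$, then Theorem \ref{thm:compact}(i.) and the formula for $\E[\M_k]$ in Theorem \ref{thm:compact}(ii.) remain true.
\item If $q>2$, then Theorem \ref{thm:global}(i.) remains true, and $\E[\M_k^g]\sim C_0k^{1/4}$.
\end{enumerate}
\end{theorem}

\subsection{Conventions}

\begin{enumerate}[$\bullet$]
\item The weight $k$ is even and large. We write \emph{w.h.p.} for ``with probability tending to $1$''. The letters $c,C$ denote positive constants that may change, and $A$ is an arbitrarily large fixed number. Constants may depend on $A$, $\Kc$ and other fixed parameters.
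\item The hyperbolic distance is $d$, and $D(z,r)$ is the hyperbolic disc. The closed $k^{-1/2}$-neighbourhood of $\Omega$ in $\Hb$ is $\Omega^+$. We put $\rho=(\log k)/\sqrt k$ and $\Dc[Y_1,Y_2]=\{z\in\Dc:Y_1\le y\le Y_2\}$.
\item The \emph{height} of $z$ is $\max_{\gamma\in\Gamma}\Im\gamma z$. It equals $y$ on $\Dc$, and its logarithm is $1$-Lipschitz for $d$.
\item A standard complex Gaussian $b$ is rotation invariant with $\prob(|b|^2>t)=e^{-t}$. As usual, $e(z)=e^{2\pi iz}$.
\end{enumerate}

\subsection{Outline of the paper}

Earlier work and the ideas of the proofs are discussed in \S\ref{sec:discussion}. The covariance kernel is estimated in \S\ref{sec:kernel}, and our two probabilistic tools are developed in \S\ref{sec:tools}. Theorems \ref{thm:compact}--\ref{thm:hecke} are proved, in that order, in \S\S\ref{sec:compact}--\ref{sec:hecke}.

\section{Discussion}\label{sec:discussion}

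\subsection{Background}

For a cusp form of norm one, $y^{k/2}|f(z)|$ is $O_\Kc(k^{1/2})$ on compacta by Rudnick \cite{Rudnick}, and $O(k^{3/4})$ everywhere by Steiner \cite{Steiner}. Han and Huang \cite{HanHuang} recently found the extremal orders of the $L^p$ norms, as well as asymptotics for the norms of Poincar\'e series. For Hecke eigenforms Xia \cite{Xia} proved
\begin{equation}\label{eq:Xia}
k^{1/4-\varepsilon}\|f\|_2\ll_\varepsilon\sup_{z\in\Hb}y^{k/2}|f(z)|\ll_\varepsilon k^{1/4+\varepsilon}\|f\|_2 .
\end{equation}

For random functions, the order $\sqrt{\log}$ was obtained by Burq and Lebeau \cite{BL} for waves on compact manifolds. Feng and Zelditch \cite{FZ} found the leading term of the mean supremum of random holomorphic sections over compact K\"ahler manifolds; the first term in Theorem \ref{thm:compact}(ii.) is the analogue of their result. Bounds on punctured surfaces appear in \cite{DLM}. For random cusp forms we know of no earlier improvement on \eqref{eq:HLWY}. Gumbel limits for smooth Gaussian fields are a classical subject, see \cite{Piterbarg}, and \cite{BH} for recent work. That theory predicts the shape of Theorem \ref{thm:compact}(i.), which we prove directly.

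\subsection{Discussion of results}

\subsubsection{{\bf Scale of the fluctuations}}
On compacta the fluctuations have size $1/\sqrt{\log k}$, so they are smaller than L\'evy's inequality detects. Globally the limit law is non-degenerate, so the concentration scale $k^{1/4}$ of \cite{HLWY} is optimal.

\subsubsection{{\bf Location of the maximum}}
The global maximum lies at height of order $k$, as indicated in \cite[\S2.2.1]{HLWY}. However, it lies at height $(1+o(1))k/(4\pi)$ only with limiting probability $\prob(n^*=1)\approx0.516$. Every horocycle $y=y_n$ contributes to $C_0$.

\subsubsection{{\bf Almost sure bounds}}
If the $g_k$ are independent, then almost surely
\[
\limsup_{k\to\infty}\frac{\M_k^g}{k^{1/4}\sqrt{\log k}}=\alpha .
\]
Indeed, the exceptional probabilities in \eqref{eq:zeta} and Proposition \ref{prop:coupling} are summable and $1-\prod_n(1-e^{-nt})\sim e^{-t}$, so the two Borel--Cantelli lemmas apply. Hence the logarithm in the almost sure bound of \cite[\S2.2.1]{HLWY} is necessary.

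\subsubsection{{\bf What is left open}}
For $\sqrt k/4\le Y<\sqrt k(\log k)^2$ we define $\tau_k$ as a quantile, and evaluate it only up to $O(V\log\log k)$. Theorem \ref{thm:hecke} answers the question on non-Gaussian coefficients raised in \cite[\S2.2.3]{HLWY} for the Hecke basis. It does not cover real coefficients, and we do not claim that $q>4$ is necessary on compacta.

\subsection{On the proofs of the main results}

As in \cite{HLWY}, we pass to Gaussian coefficients and start from the Poincar\'e series for the Bergman kernel. Subharmonicity then gives a maximal inequality that involves only the variance and loses only a constant factor in the bulk. Next, we write the field as an integral against white noise. This couples it with the hyperbolic Gaussian analytic function \cite[Chapter 2]{HKPV} in the bulk, and with a Fourier series with independent coefficients in the cusp.

In the bulk we count high peaks by the Kac--Rice formula, which was applied to critical values of random sections in \cite{FZcrit}. High in the cusp one Fourier term dominates near each $y_n$. That phenomenon was exploited for Hecke eigenforms by Ghosh and Sarnak \cite{GS}, and it underlies the kernel estimates of \cite{AMM,HLWY}. At heights near $\sqrt k$ neither description applies, and we deduce the Gumbel law from crude tail estimates and Ehrhard's inequality \cite{Ehrhard}. Theorem \ref{thm:hecke} combines \eqref{eq:Xia} with the smooth maximum technique of Chernozhukov, Chetverikov and Kato \cite{CCK} and a variant of the randomized Lindeberg method of Deng and Zhang \cite{DZ}.

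\section{Analysis of the covariance kernel}\label{sec:kernel}

\subsection{The Gaussian model}

Let $b=(b_j)_{j\le N}$ be independent standard complex Gaussians, and put
\[
F(z)=\sqrt{\frac{4\pi}{k-1}}\sum_{j=1}^Nb_jy^{k/2}f_j(z),\qquad S(\Omega)=\sup_\Omega|F|^2.
\]
Realizing $(a_j)$ as $b/\|b\|$, we have
\begin{equation}\label{eq:sphere}
\zeta^2\M_k(\Omega)^2=\sigma^2S(\Omega),\qquad\sigma^2=\frac{k-1}{4\pi N}=\frac3\pi+O\Big(\frac1k\Big),
\end{equation}
where $\zeta=\|b\|/\sqrt N$ is independent of $g_k$. Since $N\zeta^2$ is a sum of $N$ independent exponential variables,
\begin{equation}\label{eq:zeta}
\E[\zeta]=1+O(1/k),\qquad\prob(|\zeta-1|>k^{-1/3})\ll k^{-A},\qquad\prob(\zeta\le1)\to\tfrac12.
\end{equation}

\subsection{Poincar\'e series}

For $w=x'+iy'$ and $\gamma\in\Gamma$ with bottom row $(c_\gamma,d_\gamma)$, let
\[
\ell_\gamma(z,w)=\frac{2i\sqrt{yy'}}{(\gamma z-\overline w)(c_\gamma z+d_\gamma)},\qquad\text{so that}\qquad|\ell_\gamma(z,w)|=\frac1{\cosh(d(\gamma z,w)/2)}.
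\]
For a subgroup $\Lambda\le\Gamma$ put $K_\Lambda=\sum_{\gamma\in\Lambda}\ell_\gamma^k$. The classical formula for the Bergman kernel (\cite[Theorem 2.15]{Steiner}, \cite[\S3.2]{HLWY}) says that
\[
K(z,w):=\E\big[F(z)\overline{F(w)}\big]=K_\Gamma(z,w).
\]
For the group $\Gamma_\infty$ of integer translations, Lipschitz's summation formula gives
\begin{equation}\label{eq:Kinfty}
K_{\Gamma_\infty}(z,w)=\sum_{n\ge1}\phi_n(y)\phi_n(y')e(n(x-x')),
\end{equation}
where $\phi_n>0$ is defined by
\begin{equation}\label{eq:phi}
\phi_n(y)^2=\frac{(4\pi y)^kn^{k-1}}{(k-1)!}e^{-4\pi ny}=\frac\kappa ne^{-kI(y/y_n)},\qquad
\kappa=\frac{k^ke^{-k}}{(k-1)!}=\sqrt{\frac k{2\pi}}\Big(1+O\Big(\frac1k\Big)\Big).
\end{equation}

\begin{lemma}\label{lem:tail}
If $z$ has height at most $k$, then for all $w\in\Hb$ and $r\ge0$,
\[
\sum_{\gamma\in\Gamma:\ d(\gamma z,w)\ge r}|\ell_\gamma(z,w)|^k\ll k\cosh(r/2)^{4-k}.
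\]
\end{lemma}

\begin{proof}
It suffices to show that $\sum_\gamma\cosh(d(\gamma z,w)/2)^{-4}\ll k$. Each term is comparable to the integral of $\cosh(d(\cdot,w)/2)^{-4}$ over $D(\gamma z,1)$, and this function is integrable on $\Hb$. The discs overlap at most $O(k)$ times, because only $O(k)$ elements of $\Gamma$ move $z$ by at most $2$ \cite[Corollary 2.12]{Iwaniec}.
\end{proof}

\subsection{The variance}

By \eqref{eq:Theta}, $\Theta(s)$ is strictly increasing, $\Theta(s)/s$ is decreasing, and $\Theta(s)\asymp1+s$. The function $s\Theta'(s)/\Theta(s)$ is positive and tends to $1$ as $s\to\infty$, so it is bounded below for $s\ge1/10$. Numerically, $\Theta(1/10)<1.001$ and $\Theta(1/4)<1.3$.

\begin{lemma}\label{lem:variance}
Let $z\in\Dc_k$.
\begin{enumerate}[i.]
\item If $y\le2$, then $K(z,z)\le4$.
\item If $y\le2k^{1/3}$ and $z$ is at distance at least $\rho$ from every elliptic point, then $K(z,z)=1+O(k^{-A})$.
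\item If $y\ge2$, then $K(z,z)\le(1+O(1/k))\Theta(y/\sqrt k)$. If in addition $y=y_n$ for some $n$, then $K(z,z)=(1+O(1/k))\Theta(y/\sqrt k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness there is $\delta_0>0$ such that, for $z\in\Dc_2$, the elements moving $z$ by less than $\delta_0$ lie in the stabilizer of a single point. This group has order at most $3$, and its non-trivial elements move $z$ by at least the distance from $z$ to that point. For $y\ge2$, an element outside $\Gamma_\infty$ moves $z$ by at least $\log4$, since $\Im\gamma z\le1/y$, and a non-trivial translation moves it by $\gg1/y$. Now (i.) and (ii.) follow from Lemma \ref{lem:tail}. For $y\ge2$ the same lemma gives
\[
K(z,z)=\sum_{m\in\Z}\Big(1+\frac{ia}{\sqrt k}\Big)^{-k}+O(e^{-ck}),\qquad a=a(m)=\frac{m\sqrt k}{2y}.
\]
The modulus $(1+a^2/k)^{-k/2}$ of a term decreases with $k$, so it is $O((1+a^2)^{-4})$. It also equals $e^{-a^2/2}+O(k^{-1}(1+a^2)^{-1})$, by Taylor's formula when $a^2\le\sqrt k$ and by the preceding bound otherwise. Since $\sum_me^{-a^2/2}=\Theta(y/\sqrt k)$ and $\sum_m(1+a^2)^{-1}\ll\Theta(y/\sqrt k)$, the upper bound follows.

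The argument of a term is $-a\sqrt k+O(|a|^3/\sqrt k)$, and $a\sqrt k=2\pi mn$ when $y=y_n$. In that case the real part differs from the modulus by $O(k^{-1}a^6(1+a^2)^{-4})$, which gives the last assertion.
\end{proof}

\section{A maximal inequality and localization}\label{sec:tools}

\subsection{The maximal inequality}

By a \emph{weight-$k$ field} we mean $H=y^{k/2}f$, where $f$ is a random holomorphic function on $\Hb$ and each $H(z)$ is a multiple of a standard complex Gaussian.

\begin{lemma}\label{lem:max}
Let $H$ be a weight-$k$ field, let $\Omega\subset\Hb$ be compact and non-empty, and suppose that $\E[|H|^2]\le v$ on $\Omega^+$. Then for $p\ge1$,
\[
\prob\Big(\sup_\Omega|H|^2>pv\Big)\ll k|\Omega^+|\,pe^{-p}.
\]
In particular, $\E[\sup_\Omega|H|^2]\ll k|\Omega^+|v$.
\end{lemma}

\begin{proof}
In the unit disc coordinate $\omega$ centred at $z$ we have $|H|^2=(1-|\omega|^2)^k|\tilde f(\omega)|^2$, with $\tilde f$ holomorphic. At distance $d$ from $z$,
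\[
(1-|\omega|^2)^k=\cosh(d/2)^{-2k}\ge e^{-kd^2/4}.
\]
Take $r=(pk)^{-1/2}$. As $\log|\tilde f|$ is subharmonic, the mean of $\log|H|^2$ over $D(z,r)$ is at least $\log|H(z)|^2-1/(4p)$. Hence, if $|H(z)|^2>pv$ for some $z\in\Omega$, then
\[
\int_{\Omega^+}\log_+\Big(\frac{|H|^2}{av}\Big)d\nu\ge\frac{|D(z,r)|}{4p}\ge\frac{\pi}{4p^2k},\qquad a=pe^{-1/(2p)}\ge p-\tfrac12.
\]
The expectation of the integrand is at most $\int_a^\infty e^{-s}ds/s\ll e^{-p}/p$, and Markov's inequality gives the first claim. The second follows by integration, since $k|\Omega^+|\ge\pi$.
\end{proof}

\begin{corollary}\label{cor:max}
\begin{enumerate}[i.]
\item For compact $\Omega\subseteq\Dc_{k^{1/3}}$ and $t\ge4$,
\[
\prob(S(\Omega)>t)\ll k|\Omega^+|\,te^{-t}+(\log k)^2te^{-t/4}.
\]
\item Let $3\le Y_1\le Y_2\le y_1$ and $h=\log(Y_2/Y_1)+k^{-1/2}$. For $1\le p\le\sqrt k$,
\[
\prob\big(S(\Dc[Y_1,Y_2])>p\,\Theta(Y_2/\sqrt k)\big)\ll\Big(\frac{k\min(1,h)}{Y_1}+h\sqrt k\Big)pe^{-p}.
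\]
\item For $2\le Y\le y_1$ and $p\ge1$, we have $\prob\big(S(\Dc_Y)>Cp(1+Y/\sqrt k)\big)\ll kpe^{-p}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We combine Lemmas \ref{lem:max} and \ref{lem:variance}, recalling that $K(z,z)$ is $\Gamma$-invariant. For (i.), take $v=4$ on the part of $\Omega$ within $2\rho$ of an elliptic point. This gives the second term. On the rest take $v=1+k^{-2}$. The resulting bound is absorbed by the first term if $t\le k$, and by the second if $t>k$.

For (ii.), the set $\Dc[Y_1,Y_2]^+$ has Euclidean width $O(1+y/\sqrt k)$ at ordinate $y$. Its area is therefore $O(\min(1,h)/Y_1+h/\sqrt k)$, and the variance on it is at most $(1+O(k^{-1/2}))\Theta(Y_2/\sqrt k)$. Part (iii.) follows likewise, since $|\Dc_{y_1}^+|\ll1$.
\end{proof}

Two cases of (ii.) will be used repeatedly. For $\sqrt k/10\le Y\le y_1$ we have w.h.p.
\begin{align}
S\big(\Dc[k^{1/3},\sqrt k/10]\big)&\le0.7\log k,\label{eq:mid1}\\
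S\big(\Dc[\sqrt k/10,Y]\big)&\le\Theta(Y/\sqrt k)\big(\tfrac12\log k+3\log\log k\big).\label{eq:mid2}
\end{align}

\subsection{Localization}

Let $\Lambda$ be one of $\{1\}$, $\Gamma_\infty$, $\Gamma$, with the respective fundamental domain $\Fc_\Lambda=\Hb$, $\{|x|\le\frac12\}$, $\Dc$. In each case $\frac{k-1}{4\pi}K_\Lambda$ is the kernel of an orthogonal projection in $L^2(\Fc_\Lambda,\nu)$. For $\{1\}$ this is the weighted Bergman projection of $\Hb$. For $\Gamma_\infty$ it follows from \eqref{eq:Kinfty} and $\int_0^\infty\phi_n^2\,dy/y^2=4\pi/(k-1)$.

Let $W$ be complex Gaussian white noise on $(\Hb,\nu)$. For Borel $U\subseteq\Fc_\Lambda$ define
\[
F_{\Lambda,U}(z)=\sqrt{\frac{k-1}{4\pi}}\int_UK_\Lambda(z,w)\,dW(w),\qquad F_\Lambda=F_{\Lambda,\Fc_\Lambda}.
\]
The kernels are $y^{k/2}$ times holomorphic functions of $z$, so these fields and their differences are weight-$k$ fields. Expanding the kernels in orthonormal bases, we may take $F=F_\Gamma$, and we find that
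\begin{equation}\label{eq:Finfty}
F_{\Gamma_\infty}(z)=\sum_{n\ge1}\xi_n\phi_n(y)e(nx)
\end{equation}
with independent standard complex Gaussians $\xi_n$. The field $G=F_{\{1\}}$ has covariance $\ell_1^k$. It has variance one, and the law of $|G|$ is invariant under $\mathrm{PSL}_2(\R)$.

\begin{lemma}\label{lem:local}
Let $B\subseteq\Dc_{y_1}$ be compact, $U\subseteq\Dc$ Borel and $r\ge\rho$. If the $2r$-neighbourhood of $B$ is contained in $\Lambda U$, then
\[
\E\Big[\sup_B|F-F_{\Lambda,U}|^2+\sup_B|F_\Lambda-F_{\Lambda,U}|^2\Big]\ll k^3\cosh(r/2)^{4-k}.
\]
\end{lemma}

\begin{proof}
Let $z\in B^+$, so that $D(z,r)\subseteq\Lambda U$. The integrand of $F-F_{\Lambda,U}$ at $w\in\Dc$ is the sum of those $\ell_\gamma(z,w)^k$ for which $\gamma\notin\Lambda$ or $w\notin U$. If $d(\gamma z,w)<r$, then $w\in\gamma\Lambda U$. For $w$ in the interior of $\Dc$ this forces $\gamma\in\Lambda$ and $w\in U$. Hence, almost everywhere, only terms with $d(\gamma z,w)\ge r$ occur. The same argument on $\Fc_\Lambda$ applies to $F_\Lambda-F_{\Lambda,U}$.

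By Lemma \ref{lem:tail}, both integrands are $O(k\cosh(r/2)^{4-k})$. By unfolding, their $L^1$ norms are at most $\int_\Hb|\ell_1(z,w)|^kd\nu(w)\ll1$. Both differences therefore have variance $O(k^2\cosh(r/2)^{4-k})$ on $B^+$, and Lemma \ref{lem:max} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:local}
\begin{enumerate}[i.]
\item Let $B_1,\dots,B_m\subseteq\Dc_{y_1}$ be compact, with $m\le k$ and $d(\Gamma B_i,\Gamma B_j)\ge5\rho$ for $i\ne j$. There are independent copies $F_1,\dots,F_m$ of $F$ such that $\max_i\sup_{B_i}|F-F_i|\le1/k$ with probability $1-O(k^{-A})$.
\item If $B\subseteq\Dc_{y_1}$ is compact and its $2\rho$-neighbourhood lies in $\Dc$, then $\sup_B|F-G|\le1/k$ with probability $1-O(k^{-A})$.
\item We have $\E\big[\sup_{\Dc[3,y_1]}|F-F_{\Gamma_\infty}|\big]\ll e^{-ck}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i.), the sets $U_i=\{w\in\Dc:d(w,\Gamma B_i)\le2\rho\}$ are disjoint. Let $W_i$ agree with $W$ on $U_i$ and with a new independent white noise elsewhere, and build $F_i$ from $W_i$. The $F_i$ are independent. Lemma \ref{lem:local} with $\Lambda=\Gamma$ and $r=\rho$ compares both $F$ and $F_i$ with $F_{\Gamma,U_i}$. For (ii.) and (iii.) take $U=\Dc$, with $(\Lambda,r)=(\{1\},\rho)$ and $(\Gamma_\infty,\frac12)$ respectively.
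\end{proof}

\section{The supremum on compacta: Proof of Theorem \ref{thm:compact}}\label{sec:compact}

\subsection{High peaks of the homogeneous field}

Put $\lambda(t)=kte^{-t}/(4\pi)$ and $R=(\log k)^3/\sqrt k$.

\begin{proposition}\label{prop:peaks}
Uniformly for $t\ge\frac14\log k$ and compact $B\subset\Hb$ of diameter at most $R$,
\[
(1-o(1))\lambda(t)|B|\le\prob\Big(\sup_B|G|^2>t\Big)\le(1+o(1))\lambda(t)|B|+O\big(\lambda(t)|(\partial B)^+|\big).
\]
\end{proposition}

\begin{proof}
We use the weighted Kac--Rice formula \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. It states that, for a smooth Gaussian map $Z$ from a planar domain to $\C$ whose values are non-degenerate, the expected number of zeros $\omega$ at which an event $\mathcal E_\omega$ occurs has Lebesgue density
\[
\E\big[|\det DZ(\omega)|\,\one_{\mathcal E_\omega}\mid Z(\omega)=0\big]\,p_{Z(\omega)}(0).
\]
Here $p_{Z(\omega)}$ is the density of $Z(\omega)$. The formula is stated there for bounded continuous functionals of $\omega$ and of a field jointly Gaussian with $Z$. It extends to Borel functionals, because both sides are finite measures over compact sets.

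In the disc model, $|G|$ has the law of $(1-|\omega|^2)^{k/2}|f(\omega)|$, where
\[
f(\omega)=\sum_{n\ge0}\binom{k+n-1}{n}^{1/2}\eta_n\omega^n
\]
and the $\eta_n$ are independent standard complex Gaussians. Where $f\ne0$, the critical points of $|G|$ are the zeros of $Z=f'-k\overline\omega f/(1-|\omega|^2)$. At the origin we have $d\nu=4\,d\Re\omega\,d\Im\omega$ and
\[
Z=\sqrt k\,\eta_1,\qquad p_Z(0)=\frac1{\pi k},\qquad|\det DZ|=\big|k^2|\eta_0|^2-2k(k+1)|\eta_2|^2\big|.
\]
By invariance, the expected number of critical points in $B$ with $|G|^2>t$ and with an isometry invariant property $\mathcal E$ is
\begin{equation}\label{eq:KR}
\frac{k|B|}{4\pi}\,\E\Big[\big||\eta_0|^2-(2+2/k)|\eta_2|^2\big|\,\one_{\{|\eta_0|^2>t\}}\one_{\mathcal E_0}\ \Big|\ \eta_1=0\Big].
\end{equation}

With no condition $\mathcal E$, the expectation in \eqref{eq:KR} is at most $(t+4)e^{-t}$. The supremum over $B$ is attained either at a critical point or on $\partial B$. Applying Lemma \ref{lem:max} to $\partial B$, we get the upper bound.

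For the lower bound, let $\mathcal E_z$ be the event that $|G(w)|<|G(z)|$ whenever $0<d(z,w)\le R$. At most one point of $B$ has this property, so \eqref{eq:KR} is a lower bound for our probability. Let $H(\omega)$ be $(1-|\omega|^2)^{k/2}$ times the part of $f$ of degree at least $2$. Its variance is at most $1$. By Lemma \ref{lem:max}, the event
\[
\mathcal G=\Big\{\sup_{D(0,R)}|H|\le t^{1/4}\Big\}
\]
has probability $1-O((\log k)^6\sqrt t\,e^{-\sqrt t})=1-o(1)$, and it is independent of $\eta_0,\eta_1$. On $\mathcal G$, Schwarz's lemma in the disc $|\omega|\le k^{-1/2}$ gives $|H(\omega)|\le2t^{1/4}\min(1,k|\omega|^2)$ throughout $D(0,R)$. Moreover $1-(1-|\omega|^2)^{k/2}\ge\frac13\min(1,k|\omega|^2)$. So if $\eta_1=0$, $|\eta_0|^2>t$ and $\mathcal G$ occurs, then for $0\ne\omega\in D(0,R)$,
\[
|G(\omega)|\le|\eta_0|-\big(\tfrac13|\eta_0|-2t^{1/4}\big)\min(1,k|\omega|^2)<|\eta_0|=|G(0)|.
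\]
Thus $\mathcal E_0$ occurs, and the expectation in \eqref{eq:KR} is at least $(t\,\prob(\mathcal G)-3)e^{-t}$.
\end{proof}

\subsection{The Gumbel law and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take a Euclidean square grid of mesh $(\log k)^2/\sqrt k$, and let $Q_1,\dots,Q_m$ be those closed squares that lie in $\Dc$ and meet $\Kc$. Shrink $Q_i$ by a margin $C\rho$ to a square $B_i$ whose hyperbolic distance from the complement of $Q_i$ is at least $3\rho$. Corollary \ref{cor:local}(i.)--(ii.) applies to the $B_i$ and to their compact subsets.

Let $\Omega$ be $\Kc$ with the interiors of the $B_i$ removed. The margins occupy a proportion $O(1/\log k)$ of the grid, and $|\partial\Dc|=0$. Also, the areas of shrinking neighbourhoods of the compact set $\Kc$ tend to $|\Kc|$. Consequently
\[
|\Omega^+|\to0,\qquad\sum_i|B_i\cap\Kc|\to|\Kc|,\qquad\sum_i|B_i|\to|\Kc|,\qquad|(\partial B_i)^+|=o(|B_i|).
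\]

Let $\frac12\log k\le t\le2\log k$. Changing $\sqrt t$ by $O(1/k)$ multiplies $\lambda(t)$ by $1+o(1)$. Corollary \ref{cor:local} and the lower bound of Proposition \ref{prop:peaks}, applied to the sets $B_i\cap\Kc$, give
\begin{equation}\label{eq:upperdf}
\prob(S(\Kc)\le t)\le\exp\big(-(1-o(1))\lambda(t)|\Kc|\big)+O(k^{-A}).
\end{equation}
Now let $t=t_k+x$ with $x$ fixed, so that $\lambda(t)|\Kc|\to e^{-x}$. By Corollary \ref{cor:max}(i.), $S(\Omega)\le t$ w.h.p. Corollary \ref{cor:local} and the upper bound of Proposition \ref{prop:peaks}, applied to the $B_i$, give
\[
\prob(S(\Kc)\le t)\ge\prod_i\big(1-(1+o(1))\lambda(t)|B_i|\big)-o(1)=\exp(-e^{-x})-o(1).
\]
Hence
\begin{equation}\label{eq:gumbelS}
\prob(S(\Kc)\le t_k+x)\to\exp(-e^{-x}),
\end{equation}
and (i.) follows from \eqref{eq:sphere} and \eqref{eq:zeta}.

Next we bound the tails. For $x\ge0$, Corollary \ref{cor:max}(i.) gives $\prob(S(\Kc)>t_k+x)\ll e^{-x/5}$. For $0\le x\le\frac13\log k$, the bound \eqref{eq:upperdf} gives
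\[
\prob(S(\Kc)\le t_k-x)\ll\exp(-ce^x)+k^{-2}\ll e^{-x}.
\]
By monotonicity this extends to $x\le t_k$, and for larger $x$ the probability vanishes. Since $\zeta$ is independent of $\M_k$,
\[
\prob(\M_k^2>\sigma^2t)\,\prob(\zeta\ge1)\le\prob(S(\Kc)>t),
\]
and similarly for the lower tail. So $T_k=\frac\pi3\M_k^2-t_k$ satisfies
\begin{equation}\label{eq:Ttail}
\prob(|T_k|>x)\ll e^{-cx}\qquad(x\ge0).
\end{equation}

It follows that all moments of $T_k$ converge to those of the Gumbel law. That law has mean $\gamma_E$, variance $\pi^2/6$ and median $-\log\log2$. Part (ii.) now follows from
\[
\sqrt{\frac\pi3}\,\M_k=\sqrt{t_k+T_k}=\sqrt{t_k}+\frac{T_k}{2\sqrt{t_k}}+O\Big(\frac{T_k^2}{t_k^{3/2}}\Big),
\]
which is valid for all $T_k\ge-t_k$. Finally, $|\M_k-\mu_k|>r$ implies $|\M_k^2-\mu_k^2|>r\max(r,\mu_k)$. As $\frac\pi3\mu_k^2=t_k+O(1)$, part (iii.) follows from \eqref{eq:Ttail}.
\end{proof}

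\section{The global supremum: Proof of Theorem \ref{thm:global}}\label{sec:global}

\subsection{Reduction to independent Fourier coefficients}

If $f\ne0$ is a cusp form, then $f(z)e(-z)$ is a holomorphic function of $e(z)$ in the unit disc. By the maximum principle, $e^{2\pi y}\max_x|f(x+iy)|$ is non-increasing. Since $y^{k/2}e^{-2\pi y}$ is strictly decreasing for $y\ge y_1$, we conclude that
\begin{equation}\label{eq:top}
\text{every maximum of $y^{k/2}|f|$ on $\Dc$ lies in $\Dc_{y_1}$.}
\end{equation}

Let $\xi_n$ be as in \eqref{eq:Finfty}. For an integer $1\le J\le\sqrt k$ put
\[
\Delta_J=\sup_{z\in\Dc[y_J,y_1]}\Big||F(z)|-\max_{n\ge1}|\xi_n|\phi_n(y)\Big|.
\]

\begin{lemma}\label{lem:islands}
We have $\E[\Delta_J]\ll ke^{-ck/J^2}$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:local}(iii.) we may replace $F$ by $F_{\Gamma_\infty}$. Let $u=k/(4\pi y)\in[1,J]$, and let $n_0$ be an integer nearest to $u$. Both $|F_{\Gamma_\infty}(z)|$ and the maximum differ from $|\xi_{n_0}|\phi_{n_0}(y)$ by at most
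\[
\sum_{n\ne n_0}|\xi_n|\phi_n(y)\le\Big(\sum_{n\ge1}\frac{|\xi_n|}{n^2}\Big)\max_{n\ne n_0}\kappa^{1/2}n^{3/2}e^{-kI(n/u)/2}.
\]
The sum in parentheses does not depend on $z$ and has bounded mean. For $n\ne n_0$ we have $|n-u|\ge\frac12$. Hence $I(n/u)\gg u^{-2}$ if $n\le2u$, while $I(n/u)\gg n/u$ if $n>2u$. The last maximum is therefore $O(k^{1/4}J^{3/2}e^{-ck/J^2})$.
\end{proof}

With $\theta_n=\theta_n(Y)$ as in \eqref{eq:thetan}, define
\[
X_m=\max_{n\ge m}\frac{|\xi_n|^2}n,\qquad X(Y)=\max_{n\ge1}\frac{|\xi_n|^2}{n\theta_n}.
\]
Then $X(y_1)=X_1$, and
\begin{equation}\label{eq:lawX}
\prob(X(Y)\le t)=\prod_{n\ge1}(1-e^{-n\theta_nt}),\qquad\prob(X_{J+1}>t)\le\sum_{n>J}e^{-nt}\le\frac{e^{-Jt}}t.
\end{equation}
Let $y_J\le Y\le y_1$. By \eqref{eq:phi}, the maximum of $\phi_n^2$ on $[y_J,Y]$ equals $\kappa/(n\theta_n)$ for $n\le J$, and is at most $\kappa/n$ for $n>J$. Therefore
\begin{equation}\label{eq:compare}
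\kappa X(Y)>\max\{S(\Dc_{y_J}),\,\kappa X_{J+1}\}\quad\Longrightarrow\quad\big|\sqrt{S(\Dc_Y)}-\sqrt{\kappa X(Y)}\big|\le\Delta_J.
\end{equation}

\begin{proposition}\label{prop:coupling}
Let $k\ll Y\le y_1$ and $J=\lfloor k^{2/5}\rfloor$. Outside an event of probability $O(e^{-ck^{1/5}})$ we have $S(\Dc_{y_J})<S(\Dc_Y)$ and
\[
\big|\sqrt{S(\Dc_Y)}-\sqrt{\kappa X(Y)}\big|\le\Delta_J\le e^{-ck^{1/5}}.
\]
\end{proposition}

\begin{proof}
Let $t=k^{-1/5}$. All but $O(1)$ of the $\theta_n$ equal $1$, so \eqref{eq:lawX} gives
\[
\prob(X(Y)\le2t)\ll(1-e^{-2})^{1/t},\qquad\prob(X_{J+1}>t)\ll e^{-ck^{1/5}}.
\]
Since $\kappa t\asymp k^{3/10}$ and $1+y_J/\sqrt k\asymp k^{1/10}$, Corollary \ref{cor:max}(iii.) gives $\prob(S(\Dc_{y_J})>\kappa t)\ll e^{-ck^{1/5}}$. Lemma \ref{lem:islands} and Markov's inequality control $\Delta_J$. It remains to apply \eqref{eq:compare}.
\end{proof}

\subsection{Law, mean and location}

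\begin{proof}[Proof of Theorem \ref{thm:global} and Theorem \ref{thm:expanding}(iii.)]
We have $\sigma\sqrt\kappa=\alpha k^{1/4}(1+O(1/k))$. For $Y\gg k$, the distribution functions of $\log X(Y)$ are equicontinuous, because only boundedly many $\theta_n$ differ from $1$. Theorem \ref{thm:expanding}(iii.) thus follows from Proposition \ref{prop:coupling}, \eqref{eq:lawX}, \eqref{eq:sphere} and \eqref{eq:zeta}. In view of \eqref{eq:top}, the case $Y=y_1$ is Theorem \ref{thm:global}(i.).

By Lemma \ref{lem:max} we have $\E[S(\Dc)]\ll k^{3/2}$. Applying the Cauchy--Schwarz inequality on the exceptional event of Proposition \ref{prop:coupling}, and using the independence of $\zeta$ and $g_k$, we get
\[
\E[\M_k^g]=\frac{\sigma\sqrt\kappa}{\E[\zeta]}\,\E[\sqrt{X_1}]+O(e^{-ck^{1/5}})=\alpha\,\E[\sqrt{X_1}]\,k^{1/4}+O(k^{-3/4}).
\]
Euler's pentagonal number theorem gives
\[
\prob(\sqrt{X_1}>s)=\sum_{m\ge1}(-1)^{m-1}\big(e^{-(3m^2-m)s^2/2}+e^{-(3m^2+m)s^2/2}\big).
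\]
The partial sums are bounded by $2e^{-s^2}$, so we may integrate term by term over $s>0$. This yields $\alpha\,\E[\sqrt{X_1}]=C_0$ and proves (ii.).

For (iii.), let $y=\Im z_k$. By \eqref{eq:top} and Proposition \ref{prop:coupling}, w.h.p.\ $y_J\le y\le y_1$ and
\[
\max_{n\ge1}\frac{|\xi_n|}{\sqrt n}e^{-kI(y/y_n)/2}\ge\sqrt{X_1}-\frac{2\Delta_J}{\sqrt\kappa}.
\]
Almost surely $|\xi_n|/\sqrt n\to0$, and its maximum is attained at a single index $n^*$, with a positive gap to all other terms. The law of $(\xi_n)$ does not depend on $k$. So w.h.p.\ the maximum on the left is also attained at $n^*$, and $kI(y/y_{n^*})\to0$ in probability. Hence $k/(4\pi y)-n^*\to0$ in probability. The variables $|\xi_n|^2/n$ are independent and exponential with rates $n$, which gives the stated law of $n^*$.
\end{proof}

\section{Expanding domains: Proof of Theorem \ref{thm:expanding}}\label{sec:expanding}

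Part (iii.) has been proved. In (i.) and (ii.) it suffices to work with $S(\Dc_Y)$ in place of $\frac\pi3\M_k(\Dc_Y)^2$. Indeed, their ratio is $1+O(k^{-1/3})$ w.h.p., and multiplying the level by such a factor changes the claimed distribution functions by $o(1)$, since $\tau_k/V\ll\log k$.

\subsection{Below the transition}

\begin{proof}[Proof of Theorem \ref{thm:expanding}(i.)]
Let $t=\log(k/12)+\log\log k+x$ and fix $Y_0\ge3$. As $|\Dc_{Y_0}|=\pi/3-1/Y_0$, \eqref{eq:gumbelS} gives
\[
\prob(S(\Dc_{Y_0})\le t)\to\exp\Big(-\Big(1-\frac3{\pi Y_0}\Big)e^{-x}\Big).
\]
By Corollary \ref{cor:max}(i.), $\prob(S(\Dc[Y_0,k^{1/3}])>t)\ll e^{-x}/Y_0+o(1)$. By \eqref{eq:mid1}, \eqref{eq:mid2} and $\Theta(s)<2$, w.h.p.\ $S(\Dc[k^{1/3},s\sqrt k])<t$. Now let $Y_0\to\infty$.
\end{proof}

Taking $Y=k^{1/3}$ and using monotonicity in $t$, we obtain, uniformly for $t\ge1$,
\begin{equation}\label{eq:bulk}
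\prob(S(\Dc_{k^{1/3}})\le t)=\exp\Big(-\frac k{12}te^{-t}\Big)+o(1).
\end{equation}

\subsection{The transition range}

\begin{proof}[Proof of Theorem \ref{thm:expanding}(ii.) for $\sqrt k/4\le Y<\sqrt k(\log k)^2$]
Put $h_0=(\log k)^3/\sqrt k$ and $m=\lfloor(h_0\sqrt{\log k})^{-1}\rfloor$, and consider the strips
\[
B_j=\Dc[Ye^{-jh_0},Ye^{-(j-1)h_0}]\quad(1\le j\le m),\qquad\Cc=\bigcup_jB_j=\Dc[Y',Y].
\]
The orbits of non-adjacent strips are at distance at least $h_0\ge5\rho$. In this range the numbers $\log y_n$ are spaced $O(Y/k)=o(h_0)$ apart, so each $B_j$ contains a point $w_j$ of the form $iy_n$. By Lemma \ref{lem:variance}(iii.) and the monotonicity of $\Theta(s)/s$,
\begin{equation}\label{eq:centres}
K(w_j,w_j)\ge(1-O(1/k))e^{-jh_0}V.
\end{equation}

\emph{Step 1: the size of $S(\Cc)$.} There are $\gg\sqrt k/(\log k)^4$ even $j$ with $jh_0\le1/\log k$. For each of them, \eqref{eq:centres} shows that $|F(w_j)|^2$ exceeds $V(\frac12\log k-5\log\log k)+1$ with probability $\gg(\log k)^5/\sqrt k$. Corollary \ref{cor:local}(i.) and \eqref{eq:mid2} then show that w.h.p.
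\begin{equation}\label{eq:size}
\tfrac12\log k-5\log\log k\le S(\Cc)/V\le\tfrac12\log k+3\log\log k.
\end{equation}
The law of $S(\Cc)$ is continuous, by \eqref{eq:sphere}, so we may define $\tau_k$ by $\prob(S(\Cc)\le\tau_k)=1/e$. By \eqref{eq:size}, it has the size claimed in the theorem.

The lower bound on $s\Theta'/\Theta$ gives $\Theta(Y'/\sqrt k)\le(1-c/\sqrt{\log k})V$. So by \eqref{eq:mid2} and \eqref{eq:size}, w.h.p.\ $S(\Dc[\sqrt k/10,Y'])<S(\Cc)$. Together with \eqref{eq:mid1} and \eqref{eq:bulk}, this shows that w.h.p.
\begin{equation}\label{eq:twoparts}
S(\Dc_Y)=\max\{S(\Dc_{k^{1/3}}),S(\Cc)\}.
\end{equation}

\emph{Step 2: regularity of the tails.} Let $L=\lceil\log k\rceil$. Call a union $B$ of at most $L$ consecutive strips a \emph{block}, and write $q_B(t)=\prob(S(B)>t)$. Uniformly in $B$ and $\frac1{10}\log k\le p\le10\log k$,
\begin{equation}\label{eq:crude}
q_B(pV)=e^{-(1+o(1))p}.
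\end{equation}
The lower bound comes from \eqref{eq:centres}. The upper bound comes from Corollary \ref{cor:max}(ii.), in which the first factor is $O((\log k)^4)$.

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{Ehrhard} states that $\Phi^{-1}$ of the standard Gaussian measure is concave along Minkowski convex combinations of convex sets. The sets $\{b\in\C^N:S(B)\le a^2V\}$ are the dilates by $a$ of one convex set, so
\[
\psi(a)=\Phi^{-1}\big(1-q_B(a^2V)\big)
\]
is concave for $a>0$. By \eqref{eq:crude}, $\psi(a)=(\sqrt2+o(1))a$ when $a^2/\log k\in[\frac1{10},10]$. Hence the chords of $\psi$ corresponding to the intervals $[\frac1{10},\frac14]$ and $[1,10]$ of $a^2/\log k$ have slope $\sqrt2+o(1)$. By concavity, so does every chord between these two.

For $p\sim\frac12\log k$ and bounded $x$ it follows that
\[
\tfrac12\psi(\sqrt{p+x})^2-\tfrac12\psi(\sqrt p)^2=x+o(1).
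\]
Since $1-\Phi(s)\sim e^{-s^2/2}/(s\sqrt{2\pi})$ as $s\to\infty$, we obtain, uniformly in $B$ and in bounded $x$,
\begin{equation}\label{eq:regular}
q_B(\tau_k+xV)=(1+o(1))e^{-x}q_B(\tau_k).
\end{equation}

\emph{Step 3: the law of $S(\Cc)$.} Let $\mathcal B$ be a family of pairwise disjoint blocks, so that any two are separated by a strip. By \eqref{eq:crude}, $\max_Bq_B(\tau_k)\to0$. Corollary \ref{cor:local}(i.) and \eqref{eq:regular} therefore give
\begin{equation}\label{eq:family}
\prob\Big(\max_{B\in\mathcal B}S(B)\le\tau_k+xV\Big)=\exp\Big(-(1+o(1))e^{-x}\sum_{B\in\mathcal B}q_B(\tau_k)\Big)+o(1).
\end{equation}
At $x=0$ the left side is at least $1/e$. Applying this to the odd strips and to the even strips, we find that $\sum_jq_{B_j}(\tau_k)\ll1$. Some residue class of $j$ modulo $L$ contributes $O(1/L)$ to this sum. By \eqref{eq:regular}, w.h.p.\ no strip in this class has $S(B_j)>\tau_k+xV$.

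The other strips form a family $\mathcal B$ of disjoint blocks. Thus \eqref{eq:family} holds for this family with $\prob(S(\Cc)\le\tau_k+xV)$ on the left. Setting $x=0$ shows that $\sum_{B\in\mathcal B}q_B(\tau_k)\to1$. Hence, uniformly in $t$,
\begin{equation}\label{eq:cuspgumbel}
\prob(S(\Cc)\le t)=\exp\big(-e^{-(t-\tau_k)/V}\big)+o(1).
\end{equation}

Finally, apply Corollary \ref{cor:local}(i.) to the two sets in \eqref{eq:twoparts}. Together with \eqref{eq:bulk} and \eqref{eq:cuspgumbel}, this gives \eqref{eq:mixed}.
\end{proof}

\subsection{Above the transition, and the mean}

\begin{proof}[Proof of Theorem \ref{thm:expanding}(ii.) for $Y\ge\sqrt k(\log k)^2$]
Here $u=k/(4\pi Y)\to\infty$ and $u\le\sqrt k/(\log k)^2$. By \eqref{eq:Theta} and \eqref{eq:phi}, $V=(1+O(1/k))\kappa/u$. Let $m=\lceil u\rceil$. Then $\theta_n=1$ for $n\ge m$, while $\theta_n\ge e^{c(\log k)^4}$ for $n\le m-2$. So w.h.p.\ $X_m\le X(Y)\le X_{m-1}$.

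For $j\in\{m-1,m\}$ and $p=\log u-\log\log u+x$, we have $\sum_{n\ge j}e^{-np/u}\sim ue^{-p}/p\to e^{-x}$. Therefore
\[
\prob(X_j\le p/u)=\prod_{n\ge j}(1-e^{-np/u})\to\exp(-e^{-x}).
\]
Thus $(\kappa X(Y)-\tau_k)/V$ converges to the Gumbel law, where $\tau_k=V(\log u-\log\log u)$. Note that $\tau_k\asymp\sqrt k(\log u)/u\gg(\log k)^3$.

Take $J=\lfloor\sqrt k/\log k\rfloor$. By Corollary \ref{cor:max}(iii.) and \eqref{eq:lawX}, both $S(\Dc_{y_J})$ and $\kappa X_{J+1}$ are $O((\log k)^2)$ w.h.p. By Lemma \ref{lem:islands}, $\Delta_J\le1/k$ w.h.p. Now \eqref{eq:compare} shows that $(S(\Dc_Y)-\tau_k)/V$ also converges to the Gumbel law. This is \eqref{eq:mixed}, because the term $kte^{-t}/12$ is negligible for $t\ge2\log k$, and both sides are $o(1)$ for smaller $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expanding}(iv.)]
Let $T=\max\{\log k,V\log(k/Y)\}$. We claim that $S(\Dc_Y)/T\to1$ in probability. For $Y\ge\sqrt k/4$ this follows from (ii.). For $Y\le\sqrt k/4$ we have $T\sim\log k$, since $V=1+o(1)$ when $Y\le k^{2/5}$, and $V\log(k/Y)\le1.3\cdot\frac35\log k$ otherwise. In this case the claim follows from \eqref{eq:gumbelS} and (i.), because $\Dc_2\subseteq\Dc_Y\subseteq\Dc_{\sqrt k/4}$.

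By Lemma \ref{lem:variance}, $\sqrt{S(\Dc_Y)}$ is a Lipschitz function of $b$ with constant $O(\sqrt V)$. The Gaussian Poincar\'e inequality bounds its variance by $O(V)=o(T)$. Its mean is therefore asymptotic to $\sqrt T$, and \eqref{eq:sphere}--\eqref{eq:zeta} complete the proof.
\end{proof}

\section{Non-Gaussian coefficients: Proof of Theorem \ref{thm:hecke}}\label{sec:hecke}

\begin{lemma}\label{lem:lindeberg}
Let $a_j$ be as in Theorem \ref{thm:hecke}, with $q>2$, and fix $\delta,C>0$. Suppose that the complex numbers $v_{jl}$, for $j\le N$ and $l\le k^C$, satisfy
\[
|v_{jl}|\le\eta,\qquad N\eta^q\le k^{-\delta},\qquad\sum_j|v_{jl}|^2\le C.
\]
Put $P(a)=\max_l\Re\sum_ja_jv_{jl}$. Then there is $\varepsilon>0$ such that, uniformly over $1$-Lipschitz $\psi:\R\to\R$,
\[
\E[\psi(P(a))]-\E[\psi(P(b))]\ll k^{-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $\beta=k^{2\varepsilon}$, $T=1/(\beta\eta)$ and $q_0=\min(q,3)$. For small $\varepsilon$ we have $T\ge k^{\delta/(2q)}$. Define
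\[
a_j'=a_j\one_{\{|a_j|\le T\}}-\E[a_j\one_{\{|a_j|\le T\}}],
\]
and define $b_j'$ likewise. Then
\[
\E|P(a)-P(a')|\ll N\eta T^{1-q}\le\beta^{q-1}k^{-\delta},
\]
and the same holds for $b$. The truncated variables are centred, bounded by $2T$, and have third absolute moments $O(T^{3-q_0})$. As vectors in $\R^2$, $a_j$ and $b_j$ have the same covariance matrix, so those of $a'_j$ and $b'_j$ differ by $O(T^{2-q_0})$.

Replace $\max_lx_l$ by $\beta^{-1}\log\sum_le^{\beta x_l}$, and mollify $\psi$ at scale $1/\beta$. This costs $O((\log k)/\beta)$. Let $H(x)$ be the resulting composite function, and put $\pi_l(x)=e^{\beta x_l}/\sum_{l'}e^{\beta x_{l'}}$. The $i$-th derivative of the smooth maximum in a direction $h$ is $\beta^{i-1}$ times the $i$-th cumulant of $(h_l)$ under the weights $\pi_l(x)$. The chain rule and H\"older's inequality give
\[
|\partial_h^iH(x)|\ll\beta^{i-1}\sum_l\pi_l(x)|h_l|^i\qquad(i=2,3).
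\]
Moreover $\pi_l(x+h)\asymp\pi_l(x)$ whenever $\max_l|h_l|\ll1/\beta$.

For $\vartheta\in[0,1]$, let $c_j$ be $a'_j$ with probability $\vartheta$ and $b'_j$ otherwise, independently for each $j$. Write $v_j=(v_{jl})_l$ and $x=\sum_j\Re(c_jv_j)$, and let $x^{(j)}$ be this sum with the $j$-th term omitted. Then
\[
\frac{d}{d\vartheta}\E[H(x)]=\sum_j\E\big[H(x^{(j)}+\Re(a_j'v_j))-H(x^{(j)}+\Re(b'_jv_j))\big].
\]
All the increments have coordinates at most $2T\eta=2/\beta$. We expand about $x^{(j)}$. The first-order terms have mean zero. The second-order terms and the remainders contribute
\[
\ll\big(\beta T^{2-q_0}+\beta^2\eta T^{3-q_0}\big)\sum_j\E\Big[\sum_l\pi_l(x^{(j)})|v_{jl}|^2\Big]
\ll\beta T^{2-q_0}\,\E\Big[\sum_l\pi_l(x)\sum_j|v_{jl}|^2\Big]\ll\beta T^{2-q_0}.
\]
Integrating in $\vartheta$ and taking $\varepsilon$ small enough proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hecke}]
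Let $\Omega=\Kc$ in case (i.). In case (ii.) let $\Omega=\Dc_{y_1}$, which suffices by \eqref{eq:top}. For any cusp form $f$, the function $y^{k/2}f$ is bounded by $O(k^{3/4}\|f\|_2)$, and on $\Dc$ it has Euclidean Lipschitz constant $O(k^{7/4}\|f\|_2)$ \cite[Lemma 5.1]{HLWY}. Let $(z_l,\omega_l)$ run over a $k^{-3}$-net, of size $k^{O(1)}$, in the product of $\Omega$ and the unit circle. Put
\[
v_{jl}=N^{-1/2}\omega_l(\Im z_l)^{k/2}f_j(z_l).
\]
The random form $N^{-1/2}\sum_ja_jf_j$ has expected norm at most $1$. So its weighted supremum over $\Omega$ differs from $P(a)$ by $O(1/k)$ in mean. Likewise $\sigma\sqrt{S(\Omega)}$ differs from $P(b)$ by $O(1/k)$ in mean. Note that $\sum_j|v_{jl}|^2=\sigma^2K(z_l,z_l)$, and that $|v_{jl}|\ll_{\varepsilon'}k^{-1/4+\varepsilon'}$ for every $\varepsilon'>0$, by \eqref{eq:Xia}.

In case (i.) we have $K(z_l,z_l)\ll1$, and Lemma \ref{lem:lindeberg} applies since $q>4$. The two suprema are thus within $O(k^{-\varepsilon})$ of each other when tested against $1$-Lipschitz functions. This is negligible on the scale $1/\sqrt{\log k}$ of the fluctuations. The claims follow from \eqref{eq:gumbelS}, Theorem \ref{thm:compact}(ii.) and $\sigma\E[\sqrt{S(\Kc)}]=\E[\zeta]\,\E[\M_k(\Kc)]$.

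In case (ii.) we have $K(z_l,z_l)\ll\sqrt k$, and we apply the lemma to $k^{-1/4}v_{jl}$. Now $\eta=k^{-1/2+\varepsilon'}$ is admissible, so $q>2$ suffices. After division by $k^{1/4}$, the two suprema have the same limit law and the same limiting mean, and these are given by Theorem \ref{thm:global}.
\end{proof}

\end{document}
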